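\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathcal X}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\capp}{cap}

\begin{document}

\title{The convex partition theorem fails for almost all proportions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any $d$ absolutely continuous probability measures on $\R^d$ can be divided simultaneously into $n$ convex pieces of equal measure. Kaneko \& Kano asked, for two point sets in the plane, when the pieces can be given prescribed unequal shares instead.

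We show that for all $d\ge2$ and $n\ge 2$ the share vectors for which such a theorem holds lie in finitely many rational hyperplanes. More precisely, the whole must be a sum of copies of the shares that remain when a smallest share is deleted, and no share can be below a constant depending only on $n$. In particular, $n-1$ equal shares together with one smaller share always fail, however slight the difference. Thus it is not enough that the shares be small or nearly equal, either for measures or for point sets.

The counterexamples come from a combinatorial analysis of convex partitions of a circle, combined with linear programming duality.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

In 1999 Kaneko \& Kano \cite{KK99} conjectured that two finite point sets in general position in the plane, of cardinalities divisible by $n$, can be divided evenly by a partition of the plane into $n$ convex pieces. This was proved by Bespamyatnikh, Kirkpatrick \& Snoeyink \cite{BKS00}, by Ito, Uehara \& Yokoyama \cite{IUY00}, and by Sakai \cite{Sakai02}. The extension to all dimensions is due to Sober\'on \cite{Soberon12} and to Karasev, Hubard \& Aronov \cite{KHA14}.

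\begin{theorem}\label{thm:equi}
For any absolutely continuous probability measures $\mu_1,\dots,\mu_d$ on $\R^d$ and any $n\ge2$ there is a partition of $\R^d$ into convex pieces $C_1,\dots,C_n$ with $\mu_k(C_i)=\frac1n$ for all $i$ and $k$.
\end{theorem}

Here a partition into convex pieces is a cover by closed convex sets with pairwise disjoint interiors. Theorem \ref{thm:equi} is the case of the generalised Nandakumar \& Ramana-Rao problem in which all the quantities to be equalised are measures; for other quantities see \cite{KHA14}, \cite{BZ14} and \cite{AAK18}. Its known proofs in higher dimensions use the symmetry that permutes the pieces, and this symmetry is lost when the shares differ. Whether the conclusion is lost too is the subject of a second problem of Kaneko \& Kano \cite{KK01}, which we state for colour classes of equal size.

\begin{problem}[Kaneko \& Kano]\label{prob:KK}
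Let $N=N_1+\dots+N_n$ with positive integers $N_i$. Can every set of $N$ red and $N$ blue points in general position in the plane be partitioned into $n$ subsets with pairwise disjoint convex hulls, the $i$th of which has $N_i$ points of each colour?
\end{problem}

For the continuous version, let $\Delta_n$ be the open simplex of vectors $\alpha\in\R^n$ with positive entries, called \emph{shares}, of sum $1$. We call $\alpha$ \emph{admissible in dimension $d$} if for any absolutely continuous probability measures $\mu_1,\dots,\mu_d$ on $\R^d$ there is a partition of $\R^d$ into convex pieces $C_1,\dots,C_n$ with
\[
\mu_k(C_i)=\alpha_i\qquad\text{for all } 1\le i\le n \text{ and } 1\le k\le d .
\]

A share above $\frac12$ is ruled out by two concentric spheres, see \cite[Sec.\,5]{AK13}. For smaller shares there is a good deal of positive evidence. A single measure can be divided in any proportions by a power diagram \cite{AHA98}. The area and the boundary length of a planar convex body can be divided in any proportions not exceeding $\frac12$ \cite{KK02}. Problem \ref{prob:KK} has a positive answer if $N\le8$ and all $N_i\le N/2$, for the sizes $(1,2,\dots,2)$ \cite{KK01}, and whenever the sizes differ by at most one \cite{KU07}. It is natural to expect that small shares are always enough.\footnote{To the author's recollection, Kaneko \& Kano conjectured this with the bound $N_i\le N/3$; see \cite{KK01} and the survey \cite{KK03}. The exact wording has not been rechecked, and nothing below depends on the constant.} Unequal shares have also been studied for fans that need not be convex \cite{BM01}, and for hyperplane cuts of well separated measures \cite{BHJ08}.

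Further evidence comes from iterated partitions, whose topology was studied by Blagojevi\'c \& Sadovek \cite{BS23}. Applying Theorem \ref{thm:equi} again inside some of the pieces produces unequal admissible vectors, such as $(\frac12,\frac14,\dots,2^{1-n},2^{1-n})$. In every vector obtained this way the smallest share is repeated. Our main result is that a weak form of this coincidence is unavoidable.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge2$, and let $\alpha\in\Delta_n$ with $\alpha_1\le\dots\le\alpha_n$ be admissible in dimension $d$.
\begin{compactenum}[\quad\rm(i)]
\item There are non-negative integers $m_2,\dots,m_n$ such that
\[
m_2\alpha_2+\dots+m_n\alpha_n=1 .
\]
Moreover, if $\alpha_1+\dots+\alpha_j<\alpha_{j+1}$ for some $1\le j<n$, then $1$ is a non-negative integer combination of $\alpha_{j+1},\dots,\alpha_n$.
\item We have $\alpha_1\ge c_n$, where $c_n>0$ depends only on $n$.
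\end{compactenum}
Consequently, the admissible vectors lie in a finite union of rational linear hyperplanes which does not depend on $d$.
\end{theorem}

So the admissible vectors form a nowhere dense set of measure zero. For one natural family the theorem gives the complete answer.

\begin{corollary}\label{cor:one}
Let $d\ge2$, $n\ge2$ and $0<b\le1$. The share vector proportional to $(b,1,\dots,1)\in\R^n$ is admissible in dimension $d$ if and only if $b=1$.
\end{corollary}

The counterexamples are stable under perturbation. They can be chosen with smooth positive densities, and they remain counterexamples when a small error in the shares is allowed. They also carry over to point sets.

\begin{corollary}\label{cor:KK}
Let $n\ge2$.
\begin{compactenum}[\quad\rm(i)]
\item For integers $0<b<a$ and all sufficiently large $m$, Problem \ref{prob:KK} has a negative answer for the $n$ sizes $(bm,am,\dots,am)$.
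\item Among all vectors $(N_1,\dots,N_n)$ of positive integers with sum $N$, the proportion for which Problem \ref{prob:KK} has a positive answer tends to $0$ as $N\to\infty$.
\end{compactenum}
\end{corollary}

The sizes in (i) are below $N/(n-1)$. Hence the condition $N_i\le N/3$ is insufficient for every $n\ge4$, and no condition $N_i\le\varepsilon N$ with a fixed $\varepsilon>0$ is sufficient. We do not obtain a full classification: we do not know which vectors on the exceptional hyperplanes are admissible, or whether there are finitely many for each $n$.

\medskip
The proof has three parts. In Section \ref{sec:criterion} we take the first measure to be uniform on a circle, and reduce the non-existence of a partition to linear inequalities for the second measure. In Section \ref{sec:duality} we show by duality that these inequalities can be satisfied when the conclusion of (i) fails. A different choice of the second measure, in Section \ref{sec:tiny}, gives (ii). Finally, Section \ref{sec:stability} passes from these singular planar measures to absolutely continuous measures and point sets in any dimension.

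\medskip
Several ingredients have a history. Convex partitions were described through separating hyperplanes by Le\'on \& Ziegler \cite{LZ18}. It is folklore that a non-crossing partition of a circle has two parts which are single arcs. The link between additive semigroups and the avoidable chord lengths of a function goes back to Hopf \cite{Hopf37}, and is the reason for the form of condition (i). Raising the dimension with measures concentrated near points is a standard device, used for example in \cite{AK13}.

\section{The cap criterion}\label{sec:criterion}

The aim of this section is Theorem \ref{thm:criterion}, which excludes all convex partitions with given shares by looking only at half-planes.

Write $[n]:=\{1,\dots,n\}$ and $\alpha(T):=\sum_{i\in T}\alpha_i$. Let $D\subseteq\R^2$ be the closed unit disc and $S$ its boundary. We identify $S$ with $\R/\Z$ through $p(x):=(\cos2\pi x,\sin2\pi x)$. From now on $\mu$ is the uniform probability measure on $S$. An \emph{arc} is a set $I=[x,x+t]\subseteq S$ with $0<t<1$. It \emph{starts} at $x$, \emph{ends} at $x+t$, and has length $|I|=t$. Its \emph{cap} is $\capp(I):=\conv(I)$. A \emph{disc measure} is a Borel probability measure on $D$ that vanishes on every line.

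\subsection{A first example}\label{sub:example}

Let $\alpha=(\frac17,\frac27,\frac27,\frac27)$ and $E=[\frac17,\frac27]\cup[\frac37,\frac47]\cup[\frac57,\frac67]\subseteq S$. Let $\gamma$ be the uniform probability measure on the circle of radius $\cos\frac\pi7$ about the origin. For $0<c<1$ consider the disc measure
\[
\nu:=c\,\mu|_E+\big(1-\tfrac{3c}7\big)\gamma .
\]
The chord of an arc $I$ of length $\frac17$ is tangent to the inner circle, so
\begin{equation}\label{eq:ex1}
\nu(\capp I)\le\tfrac c7<\tfrac17 .
\end{equation}
An arc $I=[x,x+\frac27]$ with $0\le x\le\frac57$ satisfies $\mu(I\cap E)=\frac17$. Also $\gamma(\capp I)=\theta/\pi$, where $\cos\theta=\cos\frac{2\pi}7/\cos\frac\pi7<0.7<1/\sqrt2$. Thus $\theta/\pi>\frac14$, and if $c$ is close to $1$, then
\begin{equation}\label{eq:ex2}
\nu(\capp I)=\tfrac c7+\big(1-\tfrac{3c}7\big)\tfrac\theta\pi>\tfrac27 .
\end{equation}

We will see that, in a convex partition of $\mu$ and $\nu$ with shares $\alpha$, inequality \eqref{eq:ex1} forces two of the three large pieces to meet $S$ in single arcs. At most one of these arcs has $0$ in its interior. By \eqref{eq:ex2} the other piece receives too much of $\nu$, so no such partition exists.

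\subsection{Separating systems}

It is convenient to replace convex partitions by a compact space. Fix a norm on the vector space of affine functions on $\R^d$.

\begin{definition}
A \emph{separating system} on $\R^d$ is a family $\ell=(\ell_{ik})$ of affine functions of norm one, indexed by distinct $i,k\in[n]$, with $\ell_{ki}=-\ell_{ik}$. Its \emph{cells} are
\[
Q_i=Q_i(\ell):=\{z\in\R^d:\ \ell_{ik}(z)\ge0\text{ for all }k\ne i\}.
\]
For $n=1$ the only cell is $\R^d$.
\end{definition}

The separating systems form a product of spheres, and hence a compact space.

\begin{lemma}\label{lem:limit}
Let $\ell^s\to\ell$ be separating systems, and let $\lambda^s\to\lambda$ be weakly convergent probability measures on $\R^d$. Then $\lambda(Q_i(\ell))\ge\limsup_s\lambda^s(Q_i(\ell^s))$ for every $i$.
\end{lemma}

\begin{proof}
For $\eta>0$ the closed set $F_\eta:=\{z:\ \ell_{ik}(z)\ge-\eta(1+\|z\|)\text{ for all }k\ne i\}$ contains $Q_i(\ell^s)$ for all large $s$. The portmanteau theorem gives $\lambda(F_\eta)\ge\limsup_s\lambda^s(Q_i(\ell^s))$. As $\eta\to0$, the sets $F_\eta$ decrease to $Q_i(\ell)$.
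\end{proof}

\begin{definition}
Let $\nu$ be a disc measure and $\alpha\in\Delta_n$. An \emph{$\alpha$-system for $\nu$} is a separating system on $\R^2$ with $\mu(Q_i)\ge\alpha_i$ and $\nu(Q_i)\ge\alpha_i$ for all $i$. If there is none, we say that $\nu$ \emph{obstructs} $\alpha$. A vector is \emph{obstructed} if some disc measure obstructs it.
\end{definition}

The intersection of two cells lies in a line, so it is null for both $\mu$ and $\nu$. Hence an $\alpha$-system satisfies $\mu(Q_i)=\nu(Q_i)=\alpha_i$, and its cells cover $D$ up to a set that is null for both measures. The next statement is proved in Section \ref{sec:stability}.

\begin{proposition}\label{prop:obstructed}
An obstructed vector is not admissible in any dimension $d\ge2$.
\end{proposition}

\subsection{Gaps and caps}

For a separating system on $\R^2$, the set $Q_i\cap S$ is a finite union of arcs and points. Let $A_i=A_i(\ell)$ be this set with its isolated points removed. A \emph{gap} of $A_i$ is the closure of a connected component of $S\setminus A_i$. In an $\alpha$-system with $n\ge2$ we have $0<\mu(A_i)<1$. The gaps of $A_i$ are then pairwise disjoint arcs, and there is at least one.

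\begin{lemma}\label{lem:gap}
Let $n\ge2$, let $\ell$ be an $\alpha$-system for a disc measure $\nu$, and let $i\in[n]$.
\begin{compactenum}[\quad\rm(i)]
\item For $k\ne i$, the function $\ell_{ik}$ has exactly two zeros on $S$ and changes sign at both.
\item For every gap $I$ of $A_i$ there is a non-empty set $T\subseteq[n]\setminus\{i\}$ such that $A_k\subseteq I$ for all $k\in T$, and
\[
|I|=\alpha(T),\qquad \nu(\capp I)=|I|+\nu(Q_i\cap\capp I).
\]
\end{compactenum}
\end{lemma}

\begin{proof}
The function $\ell_{ik}$ has at most two zeros on $S$. It is non-negative on $A_i$ and non-positive on $A_k$, so it takes both signs on $S$. Its zero set is therefore a secant, which proves (i).

It follows that $J_k:=S\cap\{\ell_{ik}\le0\}$ is an arc whose interior misses $A_i$. So $J_k$ lies in a gap $I_k$ of $A_i$, and
\[
Q_k\cap D\subseteq D\cap\{\ell_{ik}\le0\}=\capp(J_k)\subseteq\capp(I_k).
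\]
Put $T:=\{k\ne i: I_k=I\}$. Distinct gaps of $A_i$ have disjoint caps. Hence, up to sets that are null for both measures, $\capp I$ is the disjoint union of $Q_i\cap\capp I$ and the sets $Q_k\cap D$ with $k\in T$. The set $Q_i\cap\capp I$ meets $S$ in finitely many points. Evaluating $\mu$ and $\nu$ gives the two equalities, and $T\neq\emptyset$ because $|I|>0$.
\end{proof}

\begin{theorem}[Cap criterion]\label{thm:criterion}
Let $\alpha\in\Delta_n$ and $1\le j<n$. Suppose that a disc measure $\nu$ satisfies
\begin{compactenum}[\quad\rm(a)]
\item $\nu(\capp I)<|I|$ for every arc $I$ of length $\alpha(T)$, where $\emptyset\ne T\subseteq[j]$;
\item $\nu(\capp I)>|I|$ for every arc $I=[x,x+\alpha_i]$, where $i>j$ and $0\le x\le1-\alpha_i$.
\end{compactenum}
Then $\nu$ obstructs $\alpha$.
\end{theorem}

\begin{proof}
Suppose that there is an $\alpha$-system for $\nu$. Call an index $i$ \emph{large} if $i>j$, and let $\mathcal G$ be the finite set of all gaps of the sets $A_i$ with $i$ large. By Lemma \ref{lem:gap}(ii), every $I\in\mathcal G$ has $\nu(\capp I)\ge|I|=\alpha(T)$. By (a) the set $T$ contains a large index $k$, and $A_k\subseteq I$.

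We claim that every $I_0\in\mathcal G$ contains a set $A_k$, with $k$ large, which is a single arc. Choose a shortest $I\in\mathcal G$ contained in $I_0$, and a large $k$ with $A_k\subseteq I$. The connected set $S\setminus I$ lies in one gap of $A_k$. Any other gap of $A_k$ would be contained in $I$ and have length at most $|I|-\alpha_k$, contrary to the choice of $I$. So $A_k$ has only one gap, which proves the claim.

The claim gives a large $k$ such that $A_k$ is an arc. Applied to the gap of this arc, it gives a large $k'$ such that $A_{k'}$ is an arc whose interior is disjoint from that of $A_k$. One of the two, say $A_k$, does not have $0$ in its interior. Then $A_k=[x,x+\alpha_k]$ with $0\le x\le1-\alpha_k$. Since $Q_k$ is convex, it contains $\capp(A_k)$, and (b) yields $\nu(Q_k)>\alpha_k$. This is a contradiction.
\end{proof}

By \eqref{eq:ex1} and \eqref{eq:ex2}, the criterion applies with $j=1$ to the example of Section \ref{sub:example}.

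\section{Proof of Theorem \ref{thm:main}(i): duality}\label{sec:duality}

Conditions (a) and (b) are linear in $\nu$. We show that if they cannot be met, then the dual program has a solution, and its atoms tile the circle by arcs whose lengths are large shares.

\begin{proposition}\label{prop:dual}
Let $\alpha\in\Delta_n$ with $\alpha_1\le\dots\le\alpha_n$, and let $1\le j<n$ satisfy $\sigma:=\alpha_1+\dots+\alpha_j<\alpha_{j+1}$. If $1$ is not a non-negative integer combination of $\alpha_{j+1},\dots,\alpha_n$, then $\alpha$ is obstructed.
\end{proposition}

If $j=n-1$, then $\sigma<\frac12$. The uniform measure on the disc of radius $\cos\pi\sigma$ about the origin gives mass $0$ to the caps in (a) and mass $1$ to those in (b), so it obstructs $\alpha$. For the rest of the section let $j\le n-2$. Then
\begin{equation}\label{eq:range}
\sigma<\alpha_{j+1}<\tfrac12\qquad\text{and}\qquad \alpha_{j+1}\le\alpha_i\le1-\alpha_{j+1}\quad\text{for } i>j .
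\end{equation}
We assume that no disc measure satisfies (a) and (b), and deduce that $1$ is a non-negative integer combination of $\alpha_{j+1},\dots,\alpha_n$. By Theorem \ref{thm:criterion} this proves the proposition.

\subsection{The dual measure}

Let $\X^-$ be the set of arcs in (a), and $\X^+$ the set of arcs in (b). They are disjoint compact subsets of the space $\R/\Z\times(0,1)$ of all arcs. Let $\X:=\X^+\cup\X^-$, and put $e(I):=\pm1$ for $I\in\X^\pm$. Let $\lambda$ be the area measure on $D$, normalised so that $\lambda(D)=1$.

\begin{lemma}\label{lem:HB}
There are a non-zero finite positive Borel measure $\rho$ on $\X$ and a number $c$ such that
\[
\Phi(z):=\int_{\X}e(I)\,\mathbf 1_{\capp I}(z)\,d\rho(I)
\]
satisfies $\Phi=c$ almost everywhere for $\mu$, and $\Phi\le c$ almost everywhere for $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the convex cone of signed measures $h=f\mu+g\lambda$, where $f$ and $g$ are bounded Borel functions, $g\ge0$, and $h(D)=0$. For $h\in\mathcal H$ the function $u_h(I):=e(I)\,h(\capp I)$ is continuous on $\X$. If $u_h$ were strictly positive, then $\mu+\varepsilon h$ would be a disc measure satisfying (a) and (b) for small $\varepsilon>0$.

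So the convex cone $\{u_h:h\in\mathcal H\}\subseteq C(\X)$ misses the open convex cone of strictly positive functions. By the Hahn--Banach and Riesz theorems there is a non-zero finite positive measure $\rho$ with $\int u_h\,d\rho\le0$ for all $h\in\mathcal H$. By Fubini's theorem this says that $\int\Phi\,dh\le0$ for all $h\in\mathcal H$.

Let $c:=\int\Phi\,d\mu$. The choice $f=\Phi-c$, $g=0$ gives $\int(\Phi-c)^2d\mu\le0$. The choice $g=\mathbf 1_{\{\Phi>c\}}$, $f=-\int g\,d\lambda$ gives $\int_{\{\Phi>c\}}(\Phi-c)\,d\lambda\le0$.
\end{proof}

\begin{lemma}\label{lem:c}
We have $c>0$.
\end{lemma}

\begin{proof}
The cap of an arc of length $t$ has $\lambda$-measure $a(t)=t-\frac{\sin2\pi t}{2\pi}$. The ratio $a(t)/t$ increases strictly to $1$ on $(0,\frac12]$, and is at least $1$ on $[\frac12,1)$. Choose $\tau\in(\sigma,\alpha_{j+1})$ and put $\kappa:=a(\tau)/\tau<1$. Arcs in $\X^-$ are shorter than $\tau$ and arcs in $\X^+$ are longer, so
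\[
e(I)\big(a(|I|)-\kappa|I|\big)>0\qquad\text{for all }I\in\X .
\]
Integrating against $\rho$ gives $\int\Phi\,d\lambda>\kappa\int\Phi\,d\mu=\kappa c$. Since $\int\Phi\,d\lambda\le c$, we get $(1-\kappa)c>0$.
\end{proof}

By dominated convergence, the restriction of $\Phi$ to $S$ has one-sided limits at every point. These limits equal $c$, since $\Phi=c$ almost everywhere on $S$. Written out, for \emph{every} $y\in\R/\Z$ and with $I=[x,x+t]$,
\begin{equation}\label{eq:limits}
\int_\X e(I)\,\mathbf 1_{(x,x+t]}(y)\,d\rho(I)=c
\qquad\text{and}\qquad
\int_\X e(I)\,\mathbf 1_{[x,x+t)}(y)\,d\rho(I)=c .
\end{equation}

\subsection{Atoms of the dual measure}

The next lemma is the main point of the argument. We approach a point of the circle from inside the disc, in a direction between the short chords and the long chords.

\begin{lemma}\label{lem:atoms}
No arc of $\X^-$ is an atom of $\rho$.
\end{lemma}

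\begin{proof}
Fix $y\in\R/\Z$ and numbers $\sigma<\tau_1<\tau_2<\alpha_{j+1}$. Let $U$ be the open triangle with vertices $p(y)$, $q_1:=p(y-\tau_1)$ and $q_2:=p(y-\tau_2)$. By Lemma \ref{lem:HB} there are points $z_s\in U$ with $z_s\to p(y)$ and $\Phi(z_s)\le c$.

For fixed $I\in\X$ we determine whether $z_s\in\capp I$ for large $s$. If $y$ is an endpoint of $I$, then the chord of $I$ passes through $p(y)$. In that case $U\subseteq\capp I$ when $I$ contains both $q_1$ and $q_2$, and $U\cap\capp I=\emptyset$ when $I$ contains neither. We obtain the following list.
\begin{compactitem}[\quad--]
\item If $y\notin I$, then $z_s\notin\capp I$ for large $s$.
\item If $y$ is an interior point of $I$, then $z_s\in\capp I$ for large $s$.
\item If $I$ starts at $y$, then $z_s\notin\capp I$, because $|I|<1-\tau_2$ by \eqref{eq:range}.
\item If $I\in\X^+$ ends at $y$, then $z_s\in\capp I$, because $|I|>\tau_2$.
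\item If $I\in\X^-$ ends at $y$, then $z_s\notin\capp I$, because $|I|<\tau_1$.
\end{compactitem}
Thus $\mathbf 1_{\capp I}(z_s)\to\mathbf 1_{(x,x+t]}(y)$ in all cases but the last, where the limit is $0$ instead of $1$. Dominated convergence and the first equality in \eqref{eq:limits} give
\[
c\ \ge\ \lim_s\Phi(z_s)\ =\ c+\rho\big(\{I\in\X^-: I\text{ ends at }y\}\big).
\]
As $y$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Only finitely many arcs of $\X$ start or end at a given point. Subtracting the two equalities in \eqref{eq:limits} and using Lemma \ref{lem:atoms}, we get for every $y$
\begin{equation}\label{eq:flow}
\rho\big(\{I\in\X^+: I\text{ ends at }y\}\big)=\rho\big(\{I\in\X^+: I\text{ starts at }y\}\big).
\end{equation}
No arc of $\X^+$ has $0$ in its interior. So the second equality in \eqref{eq:limits}, with $y=0$, and Lemma \ref{lem:c} give
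\[
\rho\big(\{I\in\X^+: I\text{ starts at }0\}\big)\ge c>0 .
\]
Hence some arc $[0,x_1]\in\X^+$ is an atom of $\rho$. Regard the arcs of $\X^+$ as subintervals of $[0,1]$. If an atom ends at $x_s<1$, then by \eqref{eq:flow} there is an atom $[x_s,x_{s+1}]\in\X^+$, and $x_{s+1}\le1$. Each step has length at least $\alpha_{j+1}$, so after finitely many steps we arrive exactly at $1$. The lengths of the steps belong to $\{\alpha_{j+1},\dots,\alpha_n\}$ and add up to $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii): no room for a tiny piece}\label{sec:tiny}

In this section we obstruct all vectors near the boundary of the simplex, whatever their arithmetic. The second measure will be smaller than $\mu$ everywhere on $S$, so that every piece has to collect mass from the interior of the disc. This mass will be placed where only the large pieces can reach it.

\begin{proposition}\label{prop:tiny}
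Let $1\le m<n$ and $\beta\in\Delta_m$. There is a disc measure which obstructs every $\alpha\in\Delta_n$ sufficiently close to $(\beta,0,\dots,0)$.
\end{proposition}

Let $\mathcal T:=\{\beta(T):\emptyset\ne T\subsetneq[m]\}\subseteq(0,1)$, and let
\[
Z:=\{\pm\tfrac t2,\ \tfrac12\pm\tfrac t2:\ t\in\mathcal T\}\subseteq\R/\Z .
\]
Both sets are finite, and they are empty if $m=1$.

\begin{lemma}\label{lem:H}
There is a smooth function $H\colon\R/\Z\to\R$ such that $H'<0$ on $Z$, and such that $H(x+t)=H(x)$ with $t\in\mathcal T$ implies $x,x+t\in Z$.
\end{lemma}

\begin{proof}
Let $H_0(x):=\cos2\pi x$. For $t\in\mathcal T$ the function
\[
G_t(x):=H_0(x+t)-H_0(x)=-2\sin(\pi t)\sin(\pi(2x+t))
\]
has exactly two zeros, $-\frac t2$ and $\frac12-\frac t2$. For each of these zeros $z$, both $z$ and $z+t$ lie in $Z$. Choose $0<\eta<\frac14$ so that the open $\eta$-neighbourhoods of the points of $Z$ are pairwise disjoint. Choose $\omega>0$ so that $|G_t(x)|\ge\omega$ whenever $t\in\mathcal T$ and $x$ has distance at least $\eta$ from the zeros of $G_t$. Let $\varphi$ be a smooth function supported in $(-\eta,\eta)$ with $|\varphi|<\omega/2$ and $\varphi'(0)<-2\pi$, and set
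\[
H(x):=H_0(x)+\sum_{z\in Z}\varphi(x-z).
\]
Then $H'<0$ on $Z$. If $x$ has distance less than $\eta$ from a zero $z$ of $G_t$, then the same correction $\varphi(x-z)$ is added at $x$ and at $x+t$. So $H(x+t)-H(x)=G_t(x)$, which vanishes only for $x=z$. For all other $x$ the difference $H(x+t)-H(x)$ deviates from $G_t(x)$ by less than $\omega$, and does not vanish.
\end{proof}

The compact set $\{H'\ge0\}$ misses $Z$. So there is a continuous function $g\ge0$ on $S$ with $g>H'$ everywhere, whose support $E$ misses $Z$. Choose $\varepsilon>0$ with $\varepsilon(g-H')\le1$. For $0<r\le1$ let $\gamma_r$ be the image of the measure $g\mu$ under the map $z\mapsto rz$, and define
\[
\nu_r:=\big(1-\varepsilon(g-H')\big)\mu+\varepsilon\gamma_r .
\]
Since $\int H'd\mu=0$, each $\nu_r$ is a disc measure. As $r\to1$, it converges weakly to $\nu_1=(1+\varepsilon H')\mu$. The measure $\gamma_r$ is supported on the scaled copy $rE$ of $E\subseteq\R^2$.

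\begin{lemma}\label{lem:hidden}
There is $r<1$ such that, for every $\beta$-system $\ell$ for $\nu_r$, each point of $rE$ lies in the interior of $\conv A_i(\ell)$ for some $i\in[m]$.
\end{lemma}

\begin{proof}
For $m=1$ we have $\conv A_1=D$, so assume $m\ge2$. If the lemma fails, there are numbers $r_s\uparrow1$, $\beta$-systems $\ell^s$ for $\nu_{r_s}$, and points $y_s\in E$ such that $r_sy_s$ lies in the interior of none of the sets $\conv A_i(\ell^s)$. Pass to a subsequence with $\ell^s\to\ell$ and $y_s\to y\in E$. By Lemma \ref{lem:limit}, $\ell$ is a $\beta$-system for $\nu_1$.

Let $I=[x,x+t]$ be a gap of some $A_i(\ell)$. The measure $\nu_1$ is concentrated on $S$, so $\nu_1(Q_i\cap\capp I)=0$. Lemma \ref{lem:gap}(ii) then gives $t\in\mathcal T$ and $\nu_1(I)=t$, that is, $H(x+t)=H(x)$. By Lemma \ref{lem:H}, all endpoints of gaps lie in $Z$.

The closed sets $A_i(\ell)$ cover $S$, since their union has full measure. As $y\notin Z$, the point $y$ is interior to an arc of some $A_i(\ell)$. By Lemma \ref{lem:gap}(i) we have $\ell_{ik}(y)>0$ for all $k\ne i$. Hence there is an arc $J$, with $y$ in its interior, on which $\ell^s_{ik}>0$ for all $k\neq i$ and all large $s$. For large $s$ we therefore have $J\subseteq A_i(\ell^s)$, while $r_sy_s$ lies in the interior of $\capp J$. This is a contradiction.
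\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tiny}]
Fix $r$ as in Lemma \ref{lem:hidden}. Suppose that there are vectors $\alpha^s\in\Delta_n$ converging to $(\beta,0,\dots,0)$, and $\alpha^s$-systems $\ell^s$ for $\nu_r$. On $S$ the density of $\nu_r$ with respect to $\mu$ is less than $1$. Since $\nu_r(Q_n(\ell^s))=\mu(Q_n(\ell^s))>0$, the cell $Q_n(\ell^s)$ contains a point $z_s\in rE$. Pass to a subsequence with $\ell^s\to\ell$ and $z_s\to z$. Then $z\in rE\cap Q_n(\ell)$.

Let $\ell':=(\ell_{ik})_{i,k\le m}$. For $i\le m$ we have $Q_i(\ell)\subseteq Q_i(\ell')$, and by Lemma \ref{lem:limit} both $\mu$ and $\nu_r$ give $Q_i(\ell)$ mass at least $\beta_i$. So $\ell'$ is a $\beta$-system for $\nu_r$, and $\mu(Q_i(\ell')\setminus Q_i(\ell))=0$. The set $Q_i(\ell)$ is closed and convex, so it contains $\conv A_i(\ell')$.

By Lemma \ref{lem:hidden}, the point $z$ is interior to $Q_i(\ell)$ for some $i\le m$. The affine function $\ell_{in}$ is not identically zero and is non-negative near $z$, so $\ell_{in}(z)>0$. This contradicts $z\in Q_n(\ell)$.
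\end{proof}

\section{Stability of obstructions}\label{sec:stability}

It remains to transfer an obstruction to absolutely continuous measures and to point sets, and to assemble the proofs of the results stated in the introduction.

\subsection{Perturbation and higher dimensions}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and identify $\R^2$ with the span of $e_1$ and $e_2$. We measure distances between probability measures in the Prokhorov metric, which induces weak convergence.

\begin{lemma}\label{lem:stable}
Let $d\ge2$, and let the disc measure $\nu$ obstruct $\alpha\in\Delta_n$. Put $\lambda_1:=\mu$, $\lambda_2:=\nu$, and for $3\le k\le d$ let $\lambda_k$ be the Dirac measure at $e_k$. Then there is $\varepsilon>0$ with the following property. If $\mu_1,\dots,\mu_d$ are probability measures on $\R^d$, each $\mu_k$ within distance $\varepsilon$ of $\lambda_k$, then no separating system on $\R^d$ satisfies
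\[
\mu_k(Q_i)\ge\alpha_i-\varepsilon\qquad\text{for all } i\in[n]\text{ and }k\in[d].
\]
\end{lemma}

\begin{proof}
Otherwise, let $\varepsilon\to0$. Compactness and Lemma \ref{lem:limit} give a separating system $\ell$ with $\lambda_k(Q_i(\ell))\ge\alpha_i>0$ for all $i$ and $k$. Every cell contains $e_3,\dots,e_d$, so every function of the system vanishes at these points. Together with $\R^2$ they affinely span $\R^d$. Hence no function of the system vanishes identically on $\R^2$. Restricting to $\R^2$ and normalising gives an $\alpha$-system for $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstructed}]
Let $\mu_k$ be the convolution of $\lambda_k$ with a centred Gaussian of small variance. It has a smooth positive density and is within distance $\varepsilon$ of $\lambda_k$. Suppose that $C_1,\dots,C_n$ is a convex partition with $\mu_k(C_i)=\alpha_i$. The pieces have non-empty, pairwise disjoint interiors, so any two are weakly separated by a hyperplane. This gives a separating system with $C_i\subseteq Q_i$, contrary to Lemma \ref{lem:stable}.
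\end{proof}

\begin{lemma}\label{lem:points}
Let $\alpha\in\Delta_n$ be obstructed. There are $\varepsilon>0$ and $N_0$ such that Problem \ref{prob:KK} has a negative answer whenever $N\ge N_0$ and $|N_i/N-\alpha_i|<\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{lem:stable} with $d=2$. Empirical measures of independent samples converge weakly, almost surely, to the underlying measure. After a slight perturbation of such samples we obtain, for every large $N$, a set of $N$ red and $N$ blue points in general position whose two uniform measures are within distance $\varepsilon$ of $\mu$ and $\nu$. Finite sets with disjoint convex hulls are separated by lines. So a partition as in Problem \ref{prob:KK} would give a separating system excluded by Lemma \ref{lem:stable}.
\end{proof}

The same proof applies to $d$ colours in $\R^d$, and to large colour classes of different sizes.

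\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:obstructed} it is enough to prove all the assertions for vectors $\alpha$ that are not obstructed.

The second assertion of (i) is Proposition \ref{prop:dual}. If $\alpha_1<\alpha_2$, the first assertion is its case $j=1$. If $\alpha_1=\alpha_2$, then $1=2\alpha_2+\alpha_3+\dots+\alpha_n$.

If (ii) failed, there would be a sequence of unobstructed vectors whose smallest shares tend to $0$. After permuting coordinates and passing to a subsequence, it would converge to $(\beta,0,\dots,0)$ with $\beta\in\Delta_m$ and $1\le m<n$. This contradicts Proposition \ref{prop:tiny}.

By (ii), the integers in (i) satisfy $m_i\le1/c_n$. So every unobstructed vector satisfies, up to a permutation of coordinates, one of the finitely many equations
\[
\alpha_1=(m_2-1)\alpha_2+\dots+(m_n-1)\alpha_n,\qquad m_i\in\Z,\quad 0\le m_i\le1/c_n .\qedhere
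\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
The case $b=1$ is Theorem \ref{thm:equi}. For $b<1$, admissibility would imply by Theorem \ref{thm:main}(i) that $n-1+b$ is an integer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KK}]
The share vector proportional to $(b,a,\dots,a)$ is obstructed by Proposition \ref{prop:dual}, since $a$ does not divide $b+(n-1)a$. So (i) follows from Lemma \ref{lem:points}.

For (ii), let $\delta>0$. Let $K_\delta$ be the compact set of vectors in $\Delta_n$ whose entries are all at least $\delta$ and which have distance at least $\delta$ from the finitely many hyperplanes found above. Every vector of $K_\delta$ is obstructed, and finitely many of the neighbourhoods from Lemma \ref{lem:points} cover $K_\delta$. Hence, for large $N$, the answer is negative whenever $(N_1/N,\dots,N_n/N)\in K_\delta$. As $N\to\infty$, the proportion of these vectors tends to the relative volume of $K_\delta$ in $\Delta_n$. A linear hyperplane meets $\Delta_n$ in a set of relative volume zero, so this relative volume tends to $1$ as $\delta\to0$.
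\end{proof}

\end{document}
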